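# Woeginger's hiking problem by a single splitting rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that Woeginger's hiking problem is solvable in $O(n^5)$ time. The known dynamic program places agents one at a time and carries a partly filled group through the recursion. We show that partly filled groups are unnecessary: one base case and one splitting rule suffice.

## 1. The result and its background

There are $n$ agents. Agent $i$ approves the group sizes in an integer interval $[\ell_i,r_i]\subseteq[1,n]$. A partition of the agents is *wonderful* if every agent approves the size of their group. Woeginger [4] asked whether the existence of such a partition can be decided in polynomial time.

**Theorem.** In $O(n^5)$ time and $O(n^3)$ space, one can decide whether a wonderful partition exists and compute one if it does.

**Previous work.** The $O(n^5)$ time bound is the main theorem of Constantinescu, Lenzner, Reiffenhäuser, Schmand and Varricchio [2]. They adapt a rectangle-stabbing algorithm of Even et al. [3]. Their proof establishes an earliest-due-date normal form, derives a decomposition from it, and builds a dynamic program that tracks one incomplete group. It is the simplest proof I know of, although I could not search the later literature.

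**What is new.** We prove that, after padding the input, the subproblems with *no* incomplete group satisfy a recurrence of their own. When the range of sizes is cut in two, some agents must cross from the left part to the right. We let the next agents in the right part's own list stand in for them, so nothing about the crossing agents has to be remembered.

| | Proof in [2] | This proof |
|---|---|---|
| Subproblem | agents, size range, incomplete group | agents, size range |
| Table | four indices | three indices |
| Recursive rules | skip an agent; extend the open group; open a new group | split the range |
| Divisibility | modular counter passed through the recursion | tested only in the base case |

Two ingredients are borrowed. Taking the most urgent agents whose intervals start in a given range comes from [2, 3] and from scheduling algorithms such as Baptiste's [1]. The one swap used below is the classical earliest-due-date exchange, also used in [2, 3].

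Section 2 is the entire proof and relies on no outside result.

## 2. The proof

A *seating* of a set $S$ of agents *in* $[a,b]$ is a map $f:S\to[a,b]$ such that each agent $i$ approves $f(i)$ and each size $s$ divides $|f^{-1}(s)|$. Finding a wonderful partition amounts to seating all agents in $[1,n]$: given a seating, cut each $f^{-1}(s)$ into groups of size $s$.

Number the agents $1,\dots,n$ in order of nondecreasing $r_i$. After them append, for each $s\in[1,n]$, $n$ dummy agents with interval $[s,n]$. Then $i<j$ still implies $r_i\le r_j$. For $1\le a\le b\le n$ and $0\le m\le n$, define:

- $S(a,b,m)$ is the set of the first $m$ agents with $\ell_i\in[a,b]$. The dummies ensure that there are enough.
- $T(a,b,m)$ is the statement that $S(a,b,m)$ has a seating in $[a,b]$.

The set $S(1,n,n)$ consists of the real agents, so we must decide $T(1,n,n)$. Everyone in $S(a,a,m)$ approves $a$, so

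$$T(a,a,m)\iff a\text{ divides }m. \tag{1}$$

**Splitting Lemma.** Let $a<b$ and $S=S(a,b,m)$. For $a\le c<b$, put

$$u_c=|\{i\in S:\ell_i\le c,\ r_i<b\}|,\qquad v_c=|\{i\in S:\ell_i\le c\}|.$$

Then

$$T(a,b,m)\iff\bigvee_{c=a}^{b-1}\ \bigvee_{p=u_c}^{v_c}\Big(T(a,c,p)\wedge T(c+1,b,m-p)\Big). \tag{2}$$

*Proof.* For any $c\in[a,b-1]$ and $p\in[0,v_c]$, write $L=S(a,c,p)$ and $R=S(c+1,b,m-p)$. Splitting $S$ according to whether $\ell_i\le c$ gives

$$S=S(a,c,v_c)\ \sqcup\ S(c+1,b,m-v_c).$$

Thus $L$ is the first part minus the set $X$ of its last $v_c-p$ agents, and $R$ is the second part plus a set $Y$ of $v_c-p$ further agents. The agents of $Y$ have left ends in $[a,b]$ but are not in $S$, so they come after all of $S$. Within the first part, the $u_c$ agents with $r_i<b$ come first, so

$$p\ge u_c\iff r_x\ge b\text{ for all }x\in X. \tag{3}$$

($\Leftarrow$) Seat $L$ in $[a,c]$ and $R$ in $[c+1,b]$. Each $x\in X$ has $\ell_x\le c$ and, by (3), $r_x\ge b$, so it approves every size in $[c+1,b]$. Give the seats of $Y$ to $X$. This seats $S$.

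($\Rightarrow$) Take a seating $f$ of $S$ in $[a,b]$ that maximizes $\sum_i i\,f(i)$. Let $j$ be the last agent with $f(j)<b$, and let $c=f(j)$. If there is no such agent, take $j=0$ and $c=a$. We claim that

$$\{i\in S: f(i)\le c\}=\{i\in S:\ell_i\le c,\ i\le j\}. \tag{4}$$

The inclusion $\subseteq$ follows from $\ell_i\le f(i)$ and the choice of $j$. If an agent $i$ in the right-hand set had $f(i)>c$, then $i<j$ and

$$\ell_i,\ell_j\le f(j)<f(i)\le r_i\le r_j.$$

So $i$ and $j$ could swap seats, increasing the sum by $(j-i)(f(i)-f(j))>0$. This proves (4).

The right-hand set in (4) is $L=S(a,c,p)$ for some $p\le v_c$. Hence $f$ seats $L$ in $[a,c]$ and $S\setminus L$ in $[c+1,b]$. The agents of $X$ come after $j$, so they all sit at size $b$, and (3) gives $p\ge u_c$. Give the seats of $X$ to $Y$, which is allowed because $\ell_y\le b\le r_x\le r_y$ for all $x\in X$ and $y\in Y$. This seats $R$ in $[c+1,b]$. ∎

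**Proof of the Theorem.** List each $S(a,b,n)$ by scanning the $n+n^2$ agents, in $O(n^4)$ total time. Every $S(a,b,m)$ is a prefix of one of these lists.

Evaluate $T$ by (1) and (2) in order of increasing $b-a$. For each of the $O(n^4)$ tuples $(a,b,m,c)$, counting $u_c,v_c$ and trying every $p$ takes $O(n)$ time. The total is $O(n^5)$ time, and the lists and table occupy $O(n^3)$ space.

If $T(1,n,n)$ holds, find a successful pair $(c,p)$ in (2), seat $L$ and $R$ recursively, and give the seats of $Y$ to $X$. At a leaf $(a,a,m)$, seat everyone at size $a$. The recursion has $n$ leaves, one per size, and $n-1$ inner nodes, each costing $O(n^2)$ time. It returns a seating of the real agents, and hence a wonderful partition. ∎

## 3. Two by-products

Neither of the following is needed for the Theorem. Both come from the simpler form of the recurrence.

### Deleting as few agents as possible

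The exchanges in the lemma never change the number of agents at any size. We may therefore drop the divisibility requirement and minimize $\sum_s g_s(|f^{-1}(s)|)$ for arbitrary tabulated costs $g_s$. The base value becomes $g_a(m)$, and $(\vee,\wedge)$ in (2) becomes $(\min,+)$. The proof is the same, with $f$ chosen among the maps of minimum cost.

For $g_s(x)=x\bmod s$, the optimum is the least number of agents whose deletion permits a wonderful partition. Indeed, given $f$, we can delete $|f^{-1}(s)|\bmod s$ agents at each size $s$. Conversely, given a solution with $d$ deletions, sending each deleted agent $i$ to $\ell_i$ gives a map of cost at most $d$. This recovers the $O(n^5)$ bound of [2] for that problem.

### A faster evaluation

**Proposition.** The hiking problem can be solved with $O(n^4\log^2 n)$ arithmetic operations.

*Proof.* We use the standard fact that the fast Fourier transform multiplies two polynomials of degree at most $k$ in $O(k\log k)$ operations. Fix $a\le c<b$. It suffices to evaluate the inner disjunction of (2), for all $m$ together, in $O(n\log^2 n)$ operations. Write its limits as $u(m)$ and $v(m)$.

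Let $\lambda_1<\dots<\lambda_n$ be the agents of $S(a,c,n)$, and let $\rho_0<\dots<\rho_{n-1}$ be those of $S(c+1,b,n)$. Merging these lists gives all $v(m)$ in linear time. Also $u(m)=\min(U,v(m))$, where $U$ counts the agents of $S(a,c,n)$ with right end below $b$. We test the terms $p=v(m)$ directly, so it remains to handle $U\le p\le v(m)$.

Put $\lambda_0=0$ and $\rho_n=\infty$. For $p+q\le n$, the conditions $p\le v(p+q)$ and $\lambda_p<\rho_q$ are equivalent: both say that at most $q$ agents of the second list precede $\lambda_p$. We therefore need the sums $p+q\le n$ with

$$p\ge U,\qquad T(a,c,p),\qquad T(c+1,b,q),\qquad \lambda_p<\rho_q.$$

Cut the merged list of $\lambda$'s and $\rho$'s, of length $k$, in half. A pair lying in different halves satisfies $\lambda_p<\rho_q$ exactly when $\lambda_p$ is in the first half. For these pairs, $p$ and $q$ range over intervals of length at most $k$, and the other conditions restrict $p$ and $q$ separately. After shifting exponents, one product of two $0/1$ polynomials of degree at most $k$ gives all their sums. Pairs within a half are handled recursively.

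The cost satisfies $C(k)\le C(\lfloor k/2\rfloor)+C(\lceil k/2\rceil)+O(k\log k)$, so $C(2n+2)=O(n\log^2 n)$. Preprocessing and reconstruction are as in Section 2. ∎
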